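\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbf P}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\nbc}{\mathbf{nbc}}
\newcommand{\bnbc}{\beta\mathbf{nbc}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{$\beta$\textbf{nbc}-bases without nonresonance conditions}
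\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Terao found a combinatorial basis for the cohomology of a
nonresonant rank one local system on a hyperplane complement. We show
that their construction gives a basis of a relative cohomology group for
all weights, including noncommuting matrix weights. We determine exactly
when this basis passes to the cohomology of the complement, and prove
the corresponding statements, after a twist, for every complex local
system of finite rank. In rank one we also give explicit generators of
the top cohomology of the complement for all weights, resonant or not.
\end{abstract}

\maketitle

\section{Introduction}

Consider an essential arrangement $\A=\{H_1,\dots,H_n\}$ of affine
hyperplanes in $V=\C^r$, $r\ge1$, ordered by their labels, with
complement $M$. (Any arrangement is the product of an essential one and
an empty one.) Choose an equation $\alpha_i$ for $H_i$, put
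$\om_i=d\log\alpha_i$, and let $A^\cdot$ be the Orlik--Solomon algebra
generated by these forms. Adjoin the hyperplane at infinity $H_0$, with
$\alpha_0=1$ on $V$, and put $E=\{0,\dots,n\}$. A {\em flat} is the set
$F\subset E$ of labels of the hyperplanes containing a given nonempty
intersection of one or more of the $H_i$ in $\PP^r$. It is {\em affine}
if $0\notin F$, and {\em at infinity} otherwise.

By {\em weights} we mean endomorphisms $P_1,\dots,P_n$ of a vector space
$W$ of dimension $N\geq1$ such that $\om_P=\sum P_i\om_i$ satisfies
$\om_P\wedge\om_P=0$. Let $\calL_P$ be the local system of horizontal
sections of $d+\om_P$. Put $P_0=-\sum_{i\ge1}P_i$, and
\[
P(F)=\sum_{i\in F}P_i,\qquad \om_P(F)=\sum_{i\in F}P_i\om_i
\qquad(F\subseteq E).
\]
We use the same notation for scalar weights, usually called $\la$.

Falk and Terao \cite[Theorem 3.9]{FT} attached a logarithmic $r$-form
$\Xi(B)$ to each $\bnbc$-base $B$ of Ziegler \cite{Zie}. They proved that
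these forms give a basis of $H^r(M,\calL_\la)$ if
$\la(F)\notin\Z_{\ge0}$ for every dense flat $F$. Our purpose is to
remove both the restriction on the weights and the restriction to rank
one.

The dimension of $H^r(M,\calL_\la)$ jumps at resonant weights, so the
statement cannot hold for all $\la$ as it stands. There is, however, a
natural relative group $H^r_{\rm rel}(P)$ mapping to $H^r(M,\calL_P)$,
and we prove that it has a $\bnbc$-basis for {\em all} weights $P$ of
{\em any} rank (Theorem \ref{all}). We then decide when this basis maps
to a basis of $H^r(M,\calL_P)$. Only the {\em flacets} matter. These are
the dense flats whose contraction is also connected. Provided that
$\bnbc$-bases exist, it is necessary and sufficient that $P(F)$ have no
eigenvalue in $\Z_{\ge0}$ for affine flacets, and none in $\Z_{>0}$ for
flacets at infinity (Theorem \ref{main}).

Whether a given local system has the form $\calL_P$ is a nontrivial
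Riemann--Hilbert problem; see \cite{AH}. Theorem \ref{general} avoids it.
For every complex local system, the Falk--Terao forms multiplied by a
high power of a monomial in the $\alpha_i$ give a basis of relative
cohomology, and again we say exactly when they give a basis of the
cohomology of $M$. Finally, Theorem \ref{span} gives explicit generators
of $H^r(M,\calL_\la)$ itself for every rank one local system. They reduce
to the $\bnbc$-basis for generic $\la$, and they form a basis for the
trivial local system. In between they may satisfy relations, which we do
not determine.

The proof in \cite{FT} rests on Yuzvinsky's resolution \cite{Yuz} and on
the comparison theorem of Esnault, Schechtman and Viehweg \cite{ESV}, as
refined by Schechtman, Terao and Varchenko \cite{STV}. Corollary
\ref{esv} is the sharp form of that comparison theorem. Vanishing of
$H^q(M,\calL)$ for $q\ne r$ was later proved under weaker conditions by
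Cohen, Dimca and Orlik \cite{CDO} in any rank, and by Xie \cite{Xie} in
rank one. Corollary \ref{half} supplies bases under their conditions.
Relative twisted cohomology was used by Matsumoto \cite{Mat} to treat
integral exponents when $r=N=1$. For $P=0$ our relative group is the
cohomology of the pair $(V,\bigcup\A)$, studied by Pfister \cite{Pfi}.
The role of flacets is suggested by the period determinant of Douai and
Terao \cite{DT} for real arrangements and scalar weights, in which only
flacets contribute gamma factors. The degeneration to critical points in
section 5 is used by Matsubara-Heo and Telen \cite{MT} for generic scalar
weights.

Section 2 collects the combinatorial and geometric tools. In section 3 we
construct the basis for arbitrary weights, and in section 4 we compare it
with the cohomology of $M$. Section 5 treats general local systems, and
section 6 the resonant rank one case. For background on arrangements we
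refer to \cite{OT}.

\section{Flacets and boundary strata}

The homogenized forms $\alpha_i$ make $E$ a matroid of rank $r+1$. Its
flats other than $\emptyset$ and $E$ are the flats defined above. We write
$G/F$ for the minor obtained by restricting to $G$ and contracting $F$. A
{\em separator} is a union of connected components. Crapo's invariant
$\beta$ of a loopless matroid is positive exactly when the matroid is
connected \cite{Cra}, and $\beta(E)=(-1)^r\chi(M)$.

A subset of $\{1,\dots,n\}$ is an {\em $\nbc$ set} if its hyperplanes
meet in $V$ and it contains no broken circuit, that is, no circuit with
its least element removed. The monomials $\om_I$, for $\nbc$ sets $I$,
are a basis of $A^\cdot$ \cite{OT}. A nonempty $\nbc$ set contains the
least element of the flat that it spans. If $|I|=p$, let
$\xi(I)=(F_1\subset\dots\subset F_p)$, where $F_k$ is spanned by the $k$
largest elements of $I$. An $\nbc$ set $B$ of size $r$ is a
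{\em $\bnbc$-base} if each $i\in B$ can be exchanged for some $i'$ with
$1\le i'<i$ so that the resulting hyperplanes meet in a single point of
$V$. The set $\bnbc$ of these bases has $\beta(E)$ elements \cite{Zie}.
Let $\Delta$ be the Folkman complex, whose simplices are the chains of
affine flats, and let $\xi^*$ be the cochain dual to a simplex $\xi$.

\begin{theorem}[{\cite[section 2]{FT}}]\label{folkman}
The group $\tilde H^q(\Delta)$ vanishes for $q\ne r-1$, and the classes
$[\xi(B)^*]$, $B\in\bnbc$, are a basis of $\tilde H^{r-1}(\Delta)$.
\end{theorem}

\begin{definition}
A flat $F$ is {\em dense} if the restriction to $F$ is connected. It is a
{\em flacet} \cite{FS} if in addition $E/F$ is connected.
\end{definition}

For a chain of flats $\sigma=(F_1\subset\dots\subset F_k)$ we always put
\[
F_0=\emptyset,\quad F_{k+1}=E,\quad E_j=F_j-F_{j-1},\quad i_j=\min E_j,
\quad E_\sigma=\bigoplus_{j=1}^{k+1}F_j/F_{j-1}.
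\]
The matroid $E_\sigma$ has no loops. Its bases are the bases of $E$ which
meet each $F_j$ in $\rk F_j$ elements. We write $1_F$ for the indicator
vector of $F$.

\begin{lemma}\label{flacet}
Suppose $E$ is connected. Let $y\in\R^E$ satisfy $y(E)=0$, and $y(F)>0$
for some $F\in\sigma$. Then there is a flacet $G$ with $y(G)>0$ which
meets every base of $E_\sigma$ in $\rk G$ elements. In particular $G$ is
a separator of $E_\sigma$.
\end{lemma}

\begin{proof}
The convex hull of the indicator vectors of the bases of $E$ has full
dimension in the hyperplane $x(E)=r+1$. Each of its facets is defined by
$x_i\ge0$, or by $x(G)\le\rk G$ with $G$ a flacet \cite[section 2]{FS}.
The bases of $E_\sigma$ are the vertices of a face. No $x_i$ vanishes on
this face, since $E_\sigma$ has no loops, and $x(F)$ attains its maximum
there. Hence $1_F=c\,1_E+\sum_Gc_G1_G$ with $c_G\ge0$, where $G$ runs
over the flacets whose facets contain the face. Now pair with $y$.
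\end{proof}

Let $\pi:Y\to\PP^r$ be obtained by blowing up all the intersections in
order of increasing dimension \cite{DP}. The boundary $D=Y-M$ has simple
normal crossings, with one component $D_F$ for each flat, and
$\pi^*H_i=\sum_{F\ni i}D_F$. The intersection
$D_\sigma=\bigcap_{F\in\sigma}D_F$ is nonempty exactly when $\sigma$ is a
chain. It is then the product of the corresponding models for the minors
$F_j/F_{j-1}$. Put
\[
U_\sigma=Y-\bigcup_{F\notin\sigma}D_F,\qquad
D_\sigma^\circ=D_\sigma\cap U_\sigma,\qquad
D'=\sum_{F\not\ni0}D_F,\qquad D''=\sum_{F\ni0}D_F .
\]
On $U_\sigma$ the function $t_j=\alpha_{i_j}/\alpha_{i_{j+1}}$ is an
equation for $D_{F_j}$, and $u_i=\alpha_i/\alpha_{i_j}$ is a unit for
$i\in E_j$.

For $i\in E_j$ let $\bar\alpha_i$ be the class of $\alpha_i$ in
$\langle\alpha_l:l\in F_j\rangle/\langle\alpha_l:l\in F_{j-1}\rangle$. In
the direct sum of these quotients the $\bar\alpha_i$ realize $E_\sigma$.
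Let $M_\sigma$ be the complement of the projective arrangement that they
define, and form $\bar t_j$ and $\bar u_i$ as above. Then
\begin{equation}\label{product}
M_\sigma=D_\sigma^\circ\times(\C^*)^k ,
\end{equation}
where the $\bar t_j$ are the coordinates of the second factor and
$\bar u_i=u_i|_{D_\sigma^\circ}$. A separator $G$ of $E_\sigma$ defines
an action $\theta_G$ of $\C^*$ on $M_\sigma$, in which $z$ multiplies
$\bar\alpha_i$ by $z^{1_G(i)}$. These actions commute. The action
$\theta_{F_j}$ scales $\bar t_j$ and fixes the other coordinates in
\eqref{product}.

\begin{lemma}\label{sections}
The sheaf $\Omega^p_Y(\log D)\otimes\calO_{D_\sigma}$ has no higher
cohomology. Its space of sections $A^p_\sigma$ is a quotient of $A^p$,
and $A^p_\emptyset=A^p$.
\end{lemma}

\begin{proof}
For $\sigma=\emptyset$, where $D_\sigma=Y$, this is proved in \cite{ESV}.
In general the forms $d\log t_j$ split the residue sequence, so the
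restriction of $\Omega^\cdot_Y(\log D)$ is the tensor product of the
logarithmic forms on $D_\sigma$ with the exterior algebra on the
$d\log t_j$. Apply the first case to each factor of $D_\sigma$. By the
K\"unneth formula the higher cohomology vanishes, and the sections are
generated by the $d\log u_i$ and $d\log t_j$, which come from $A^1$.
\end{proof}

Let $\hM\to Y$ be the real oriented blow-up along the components of $D$.
It is a compact manifold with corners whose interior is $M$, so local
systems on $M$ extend to it. For a set $S$ of flats let
$\partial_S\subset\hM$ be the preimage of $\bigcup_{F\in S}D_F$.

Let $\calE$ be a vector bundle on $Y$ with a flat connection $\nabla$
having logarithmic poles along $D$. Let $\calL$ be its local system on
$M$, and put $\DR(\calE)=(\Omega_Y^\cdot(\log D)\otimes\calE,\nabla)$.
The residue $R_F$ along $D_F$ has constant eigenvalues. One of them is an
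integer if and only if the monodromy of $\calL$ around $D_F$ has the
eigenvalue $1$. Passing to $\calE(mD_F)$ replaces $R_F$ by $R_F-m$. For
$\calO_Y\otimes W$ with $\nabla=d+\om_P$ we have $R_F=P(F)$. The next
lemma is standard.

\begin{lemma}\label{deligne}
{\rm(i)} If $R_F$ is invertible, then $\DR(\calE(-D_F))\to\DR(\calE)$ is
a quasi-isomorphism.

{\rm(ii)} Suppose $R_F$ has no eigenvalue in $\Z_{\le0}$ for $F\in S$,
and none in $\Z_{>0}$ for $F\notin S$. Then
$\HH^q(Y,\DR(\calE))=H^q(\hM,\partial_S;\calL)$, compatibly with the maps
to $H^q(M,\calL)$.
\end{lemma}

\begin{proof}
Take local coordinates adapted to $D$ with $D_F=\{t=0\}$, and let $\iota$
be contraction with $t\partial_t$. The null-homotopic operator
$\nabla\iota+\iota\nabla$ has the form $t\partial_t+R$, where $R$ is a
matrix function with $R|_{t=0}=R_F$. It acts as $R_F$ on the quotient of
the two complexes in (i), which proves (i).

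For (ii) we may use analytic sheaves. If $F\in S$, then $R_F+m$ is
invertible for all integers $m\ge0$. So $t\partial_t+R$ is bijective on
holomorphic germs at points of $D_F$, formal solutions being convergent
at a regular singularity. Thus $\DR(\calE)$ has acyclic stalks on
$\bigcup_{F\in S}D_F$. On the complement of this set it is
quasi-isomorphic to the derived direct image of $\calL$ from $M$
\cite[II.3.13, II.6.10]{Del}. It is therefore the extension by zero of
that direct image, whose cohomology is
$H^\cdot(\hM,\partial_S;\calL)$.
\end{proof}

\section{$\beta$\textbf{nbc}-bases for arbitrary weights}

\begin{definition}
The {\em relative cohomology} of the weights $P$ is
\[
H^q_{\rm rel}(P)=\HH^q\bigl(Y,\DR(\calO_Y(-D')\otimes W)\bigr),
\qquad\nabla=d+\om_P .
\]
\end{definition}

By Lemma \ref{sections}, the inclusion $\calO_Y(-D')\subset\calO_Y$ and
restriction to $M$ give maps
\[
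H^q_{\rm rel}(P)\longrightarrow H^q(A^\cdot\otimes W,\om_P\wedge)
\longrightarrow H^q(M,\calL_P).
\]
For a maximal chain $\xi=(F_1\subset\dots\subset F_r)$ of affine flats put
\[
\Xi_P(\xi)=\om_P(F_r)\wedge\dots\wedge\om_P(F_1)\in
A^r\otimes\operatorname{End}W,
\]
and put $\Xi_P(B)=\Xi_P(\xi(B))$. For scalar weights these are the forms
used in \cite{FT}. For matrix weights the order of the factors matters.
Fix a basis $w_1,\dots,w_N$ of $W$.

\begin{theorem}\label{all}
Let $P$ be any weights. Then $H^q_{\rm rel}(P)=0$ for $q\ne r$, and there
is a natural isomorphism
\[
\psi:\tilde H^{r-1}(\Delta)\otimes W\longrightarrow H^r_{\rm rel}(P)
\]
such that $\psi([\xi^*]\otimes w)$ maps to $[\Xi_P(\xi)w]$ in
$H^r(A^\cdot\otimes W,\om_P\wedge)$. In particular the classes
$\psi([\xi(B)^*]\otimes w_j)$, for $B\in\bnbc$ and $1\le j\le N$, are a
basis of $H^r_{\rm rel}(P)$.
\end{theorem}

\begin{proof}
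In this proof $\sigma$ runs over chains of affine flats, the empty chain
included. Resolve $\calO_Y(-D')$ by the sheaves
$\bigoplus_{|\sigma|=k}\calO_{D_\sigma}$, $k\ge0$. By Lemma
\ref{sections}, $H^\cdot_{\rm rel}(P)$ is the total cohomology of the
double complex
\[
C^{k,p}=\bigoplus_{|\sigma|=k}A^p_\sigma\otimes W .
\]
One differential is the alternating sum $\delta$ of restrictions. The
other is $\om_P\wedge$, because the forms in $A^\cdot$ are closed. The
rows $(C^{\cdot,p},\delta)$ do not depend on $P$, and
$H^k(C^{\cdot,0})=\tilde H^{k-1}(\Delta)\otimes W$.

We claim that the rows with $p>0$ are exact. To see this take $W=\C$ and
$P=0$, so that the total cohomology is the direct sum of the cohomologies
of the rows. By Lemma \ref{deligne}(ii) it equals
$H^\cdot(\hM,\partial_S)$, where $S$ is the set of affine flats. Deleting
the part of $\hM$ over $D''$ does not change the homotopy type of this
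pair. What remains maps properly onto $(V,\bigcup\A)$, and
homeomorphically over $M$. Since $\bigcup\A$ is homotopy equivalent to
$\Delta$ by the nerve theorem,
\[
H^q(\hM,\partial_S)=H^q\bigl(V,\textstyle\bigcup\A\bigr)
=\tilde H^{q-1}(\Delta).
\]
The row $p=0$ already accounts for this dimension, and the claim follows.
So, for every $P$, the projection of the total complex onto the row $p=0$
is a quasi-isomorphism. Theorem \ref{folkman} now gives the vanishing and
an isomorphism $\psi$.

To identify the image of $\psi([\xi^*]\otimes w)$ we map $C$ onto the
double complex underlying \cite{Yuz} and \cite[Proposition 3.6]{FT}. For
an affine flat $G$ let $\rho_G$ be the algebra endomorphism of $A^\cdot$
which fixes $\om_i$ for $i\in G$ and kills the other $\om_i$. Put
$\rho_\sigma=\rho_G$ if $G$ is the smallest flat of $\sigma$, and
$\rho_\emptyset=\mathrm{id}$.

The map $\rho_\sigma$ factors through $A^\cdot_\sigma$. Indeed, let $I$
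and $J$ be $\nbc$ sets of size $p$, and write
$\xi(I)=(Z_1\subset\dots\subset Z_p)$, $Z_0=\emptyset$. The iterated
residue of $\om_J$ along $D_{\xi(I)}$ is $\pm1$ if $J$ has one element in
each $Z_k-Z_{k-1}$, and is $0$ otherwise. In the first case $J$ contains
every $\min Z_k$, so $J=I$. Thus the residue of $\eta\in A^p$ along
$D_{\xi(I)}$ is a constant, equal up to sign to the coefficient of
$\om_I$ in $\eta$. If $I\subseteq G$, then $D_{\xi(I)}$ meets $D_\sigma$.
Hence these coefficients vanish if $\eta$ vanishes in $A^p_\sigma$, and
then $\rho_\sigma\eta=0$.

We obtain a quotient
$\bar C^{k,p}=\bigoplus_{|\sigma|=k}\rho_\sigma(A^p)\otimes W$ of $C$ with
the same row $p=0$ and the same column $k=0$. For $p>0$ its row is a
direct sum, over $\nbc$ sets $I$ of size $p$, of the augmented cochain
complexes of the posets of affine flats containing $I$. These posets have
least elements, so the row is exact. We may therefore compute in
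$\bar C$.

Let $\xi=(F_1\subset\dots\subset F_r)$. For $0\le p\le r$ put
$\eta_p=\om_P(F_p)\cdots\om_P(F_1)w$. Let $c_p\in\bar C^{r-p,p}$ have the
value $\eta_p$ on the chain $(F_{p+1}\subset\dots\subset F_r)$, and the
value $0$ elsewhere. For $p<r$, the cochain $\om_P\wedge c_p$ has the
value $\eta_{p+1}$ on that chain and vanishes elsewhere. The same is true
of $\delta c_{p+1}$. Indeed, an affine flat $G$ which can be added to
$(F_{p+2}\subset\dots\subset F_r)$ has rank at most $p+1$, and
$\rho_G\eta_{p+1}=0$ unless $G\supseteq F_{p+1}$. Also $\delta c_0=0$ and
$\om_P\wedge c_r=0$ for reasons of degree. So $\sum_p\pm c_p$ is a
cocycle, for signs depending only on $r$ and $p$. Its component in the
row $p=0$ is $\pm\xi^*\otimes w$, and its component in the column $k=0$
is $\pm\Xi_P(\xi)w$. Adjusting the sign of $\psi$ completes the proof.
\end{proof}

For scalar weights, Lemma \ref{deligne}(ii) puts this in topological form.

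\begin{corollary}
Let $\la\in\C^n$ be arbitrary. Let $S$ consist of the affine flats with
$\la(F)\in\Z_{\ge0}$ and the flats at infinity with $\la(F)\in\Z_{>0}$.
Then $H^q(\hM,\partial_S;\calL_\la)$ vanishes for $q\ne r$, and for $q=r$
it has the basis $\{\psi[\xi(B)^*]\mid B\in\bnbc\}$.
\end{corollary}

Lemma \ref{deligne}(i) gives the following, which for scalar weights is
contained in \cite[Theorem 3.7]{FT}.

\begin{corollary}\label{aomoto}
If $P(F)$ is invertible for every affine flat, then the classes
$[\Xi_P(B)w_j]$, $B\in\bnbc$, are a basis of
$H^r(A^\cdot\otimes W,\om_P\wedge)$.
\end{corollary}

\begin{remark}
The map $\psi$ does not involve the order on $\A$. So, as in \cite{FT},
the bases given by two orders differ by a unimodular integer matrix
independent of $P$.
\end{remark}

\section{$\beta$\textbf{nbc}-bases for $H^r(M,\calL_P)$}

In this section and the next we assume that $E$ is connected, that is,
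$\bnbc\ne\emptyset$. We use algebraic forms, which compute the cohomology
of a regular connection \cite[II.6.2]{Del}. We begin with the
obstruction.

\begin{lemma}\label{obstruction}
Let $\calE$ be a logarithmic connection as in section 2. If $R_F$ has a
positive integer eigenvalue for some flacet $F$, then
$\HH^r(Y,\DR(\calE))\to H^r(M,\calL)$ is not surjective.
\end{lemma}

\begin{proof}
The open set $U=M\cup D_F^\circ$ is affine, being the complement of a
hypersurface in a standard chart of the blow-up of $\PP^r$ along
$\bigcap_{i\in F}H_i$. Put $\Gamma_l=\Gamma(U,\DR(\calE(lD_F)))$. The
union of these complexes is the de Rham complex of $M$, and our map
factors through $H^r(\Gamma_0)$. Let $m>0$ be the largest integer
eigenvalue of $R_F$. By Lemma \ref{deligne}(i),
$H^r(\Gamma_m)=H^r(M,\calL)$. Since $r$ is the top degree, this group
maps onto $H^r(\Gamma_m/\Gamma_{m-1})$, and the image of $H^r(\Gamma_0)$
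goes to zero. It remains to show that $H^r(\Gamma_m/\Gamma_{m-1})\ne0$.

Let $t$ be the equation of $D_F$ on $U$ chosen in section 2. The
differential of $\Gamma_m/\Gamma_{m-1}$ is $\nabla'+(R_F-m)\,d\log t$,
where $\nabla'$ is a flat logarithmic connection on $\calE(mD_F)|_{D_F}$
commuting with $R_F$. Hence
\[
H^r(\Gamma_m/\Gamma_{m-1})=H^{r-1}(D_F^\circ,\calL'),
\]
where $\calL'\ne0$ is the local system defined by the cokernel of
$R_F-m$. Now $D_F^\circ$ is the complement of an arrangement in
$\C^{r-1}$, with Euler characteristic $(-1)^{r-1}\beta(F)\beta(E/F)$.
After tensoring $\calL'$ with a generic rank one local system, no local
monodromy has the eigenvalue $1$. The cohomology is then concentrated in
degree $r-1$ \cite[Theorem 1]{CDO}. By upper semicontinuity,
\[
\dim H^{r-1}(D_F^\circ,\calL')\ge\beta(F)\,\beta(E/F)\rk\calL'>0.\qedhere
\]
\end{proof}

For $b\in\R^E$ with $b(E)=0$, put
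$K_b=\DR\bigl(\calO_Y(\sum_F\lfloor b(F)\rfloor D_F)\otimes W\bigr)$, with
$\nabla=d+\om_P$.

\begin{proposition}\label{compare}
The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $\HH^q(Y,K_b)\to H^q(M,\calL_P)$ is bijective for all $q$.
\item[{\rm(ii)}] This map is surjective for $q=r$.
\item[{\rm(iii)}] For each flacet $G$, every integer eigenvalue of $P(G)$
is at most $b(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma
\ref{obstruction}. Assume (iii). We must show that the hypercohomology of
$K_b$ with supports in $D$ vanishes. By excision and the long exact
sequences, it suffices to treat the hypercohomology on $U_\sigma$ with
supports in $D_\sigma^\circ$, for each nonempty chain
$\sigma=(F_1\subset\dots\subset F_k)$.

The stratum $D_\sigma^\circ$ is affine and is cut out by the regular
sequence $t_1,\dots,t_k$. So, up to a shift, this hypercohomology is
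computed by the sections over $U_\sigma$ of
\[
K_b\bigl[(t_1\cdots t_k)^{-1}\bigr]\Big/
\sum_jK_b\bigl[(t_1\cdots\widehat{t_j}\cdots t_k)^{-1}\bigr].
\]
The filtration by total pole order is exhaustive and bounded below. The
associated graded complex is the direct sum, over integers $m_j>b(F_j)$,
of the complexes
\begin{equation}\label{piece}
t_1^{-m_1}\cdots t_k^{-m_k}\,\Omega^\cdot(D_\sigma^\circ)\otimes
{\textstyle\bigwedge}(d\log t_1,\dots,d\log t_k)\otimes W .
\end{equation}
We show that each of them is acyclic.

We have $\om_P=\sum_iP_i\,d\log u_i+\sum_jP(F_j)\,d\log t_j$. So
\eqref{product} identifies \eqref{piece} with the part of
\[
\bigl(\Omega^\cdot(M_\sigma)\otimes W,\ \bar\nabla\bigr),\qquad
\bar\nabla=d+\sum_{i\in E}P_i\,d\log\bar\alpha_i,
\]
on which each $\theta_{F_j}$ acts by $z^{-m_j}$. The actions $\theta_G$,
for all separators $G$ of $E_\sigma$, commute with $\bar\nabla$. Hence
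\eqref{piece} is a direct sum of their joint weight spaces, and these are
subcomplexes. Fix one. There is a vector $\nu\in\Z^E$ with $\nu(E)=0$
such that each $\theta_G$ acts on it by $z^{-\nu(G)}$.

Since $\nu(F_1)=m_1>b(F_1)$, Lemma \ref{flacet} applied to $\nu-b$ gives
a flacet $G$ which is a separator of $E_\sigma$ and has $\nu(G)>b(G)$.
Let $\iota$ be contraction with the vector field generating $\theta_G$.
On our weight space Cartan's formula gives
\[
\bar\nabla\iota+\iota\bar\nabla=P(G)-\nu(G),
\]
which is invertible by (iii). A complex with a null-homotopic
automorphism is acyclic.
\end{proof}

\begin{theorem}\label{main}
For any weights $P$ the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] The classes $[\Xi_P(B)w_j]$, for $B\in\bnbc$ and
$1\le j\le N$, are a basis of $H^r(M,\calL_P)$.
\item[{\rm(ii)}] These classes span $H^r(M,\calL_P)$.
\item[{\rm(iii)}] $P(F)$ has no eigenvalue in $\Z_{\ge0}$ if $F$ is an
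affine flacet, and none in $\Z_{>0}$ if $F$ is a flacet at infinity.
\end{enumerate}
When they hold, $H^q(M,\calL_P)=0$ for $q\ne r$.
\end{theorem}

\begin{proof}
Take $b=(n,-1,\dots,-1)/(n+1)$. Then $-1<b(F)<0$ for affine flats and
$0<b(F)<1$ for flats at infinity. So $\HH^q(Y,K_b)=H^q_{\rm rel}(P)$, and
the result follows from Theorem \ref{all} and Proposition \ref{compare}.
\end{proof}

The choice $b=0$ gives the exact range of the comparison theorem of
\cite{ESV,STV}.

\begin{corollary}\label{esv}
The map $H^\cdot(A^\cdot\otimes W,\om_P\wedge)\to H^\cdot(M,\calL_P)$ is
an isomorphism if and only if no $P(F)$, with $F$ a flacet, has a
positive integer eigenvalue.
\end{corollary}

\begin{example}\label{five}
Take the lines $x+1$, $x-1$, $y+1$, $y-1$, $x-y$, in this order, as in
\cite{FT}. The two forms are
\[
(P_2\om_2+P_4\om_4+P_5\om_5)\wedge P_i\om_i,\qquad i=4,5.
\]
They give a basis of $H^2(M,\calL_P)$ exactly when $P_1,\dots,P_5$,
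$P_1+P_3+P_5$ and $P_2+P_4+P_5$ have no eigenvalue in $\Z_{\ge0}$, while
$P_0$, $P_0+P_1+P_2$ and $P_0+P_3+P_4$ have none in $\Z_{>0}$. If the
fifth line is deleted, the dense flat $\{0\}$ is no longer a flacet, and
the condition on $P_0$ disappears.
\end{example}

\section{General local systems}

Let $\calL$ be any complex local system of rank $N$ on $M$, and let
$(\mathcal V,\nabla)$ be the regular algebraic connection with horizontal
sections $\calL$ \cite{Del}. Call a flat $F$ {\em resonant} if the
monodromy of $\calL$ around $D_F$ has the eigenvalue $1$.

Fix $a\in\Z^E$ with $a(E)=0$ and $a(F)\ne0$ for every flat. Put
$\alpha^a=\prod\alpha_i^{a_i}$ and $S(a)=\{F\mid a(F)>0\}$. The section
$\om_a$ of $\Omega_Y^1(\log D)$ has nonzero residues, so it has no zero
on $D$. Its zero scheme $Z$ is thus complete and contained in the affine
variety $M$, hence finite. Choose sections $w_1,\dots,w_N$ of
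$\mathcal V$ over $M$ which are independent at each point of $Z$. They
exist because $M$ is affine. For $\calL_P$ any basis of $W$ will do.

\begin{theorem}\label{general}
For every sufficiently large integer $s$, the forms
\begin{equation}\label{forms}
\alpha^{sa}\,\Xi_a(B)\otimes w_j,\qquad B\in\bnbc,\quad1\le j\le N,
\end{equation}
have the following properties.
\begin{enumerate}
\item[{\rm(i)}] They define a basis of $H^r(\hM,\partial_{S(a)};\calL)$,
and the other cohomology groups of this pair vanish.
\item[{\rm(ii)}] They give a basis of $H^r(M,\calL)$ if and only if
$a(F)<0$ for every resonant flacet $F$. In that case $H^q(M,\calL)=0$ for
$q\ne r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Extend $\mathcal V$ to a logarithmic connection $\calE$ on $Y$. After
a twist by a multiple of $D$, the $w_j$ are sections of $\calE$. As $Z$
is finite, the Koszul complex $(\Omega_Y^\cdot(\log D),\om_a\wedge)$ has
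cohomology only in degree $r$, where it is $\Omega^r_M|_Z$. By Lemma
\ref{sections} and Corollary \ref{aomoto}, the $\Xi_a(B)$ are therefore a
basis of $\Gamma(Z,\Omega_M^r|_Z)$. Since the $w_j$ trivialize $\calE$
near $Z$, the $\Xi_a(B)\otimes w_j$ are a basis of the total
hypercohomology of $(\Omega_Y^\cdot(\log D)\otimes\calE,\om_a\wedge)$.

Now let $\mathcal K$ be the complex
$\Omega_Y^\cdot(\log D)\otimes\calE\otimes\C[h]$ with differential
$h\nabla+\om_a\wedge$. Its hypercohomology is finitely generated over
$\C[h]$, since this holds for each term. The sections
$\Xi_a(B)\otimes w_j$ define a map
\[
\C[h]^{N\beta(E)}[-r]\longrightarrow R\Gamma(Y,\mathcal K).
\]
Let $J$ be the cohomology of its cone. The map specializes to a
quasi-isomorphism at $h=c$ exactly when $h-c$ acts bijectively on $J$. We
have just seen that this holds for $c=0$. So $J$ is a finitely generated
torsion module, and it holds for all but finitely many $c$.

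Take $c=1/s$. After the differential is rescaled, multiplication by
$\alpha^{sa}$ identifies the specialized complex with
$\DR(\alpha^{sa}\calE)$, whose residues are $R_F+sa(F)$. For large $s$,
Lemma \ref{deligne}(ii) applies with $S=S(a)$. This proves (i).

(ii) If $a(F)>0$ for a resonant flacet $F$, then $R_F+sa(F)$ has a
positive integer eigenvalue for large $s$. By Lemma \ref{obstruction} the
forms \eqref{forms} do not span $H^r(M,\calL)$.

Conversely, suppose no flacet in $S(a)$ is resonant. By (i) it suffices
to prove $H^\cdot(\partial_{S(a)},\calL)=0$. The compact space
$\partial_{S(a)}$ is stratified by the preimages
\[
\widehat D_\sigma=D_\sigma^\circ\times(S^1)^k=M_\sigma/\R_{>0}^k
\]
of the $D_\sigma^\circ$, for chains $\sigma$ which meet $S(a)$. We show
that $H_c^\cdot(\widehat D_\sigma,\calL)=0$. Let $G$ be the flacet given
by Lemma \ref{flacet} for $y=a$; it is not resonant. The unit circle acts
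on $\widehat D_\sigma$ through $\theta_G$. The argument of
$\bar\alpha_i/\bar\alpha_l$, for $i\in G$ and $l\notin G$, shows that this
action makes $\widehat D_\sigma$ a trivial circle bundle. It is enough to
show that an orbit is freely homotopic in $\hM$ to a meridian of $D_G$,
for then $\calL$ has no cohomology on the fibres.

Fix $x\in M_\sigma$ and a base $I$ of $E_\sigma$. The $\alpha_e$,
$e\in I$, are homogeneous coordinates on $\PP^r$. Define a point
$x(\epsilon,z)$ by
\[
\alpha_e=\epsilon^{-j}z^{1_G(e)}\bar\alpha_e(x)\qquad(e\in I\cap E_j).
\]
For $i\in E_j$ write $\alpha_i=\sum_{e\in I\cap F_j}c_{ie}\alpha_e$, so
that $\bar\alpha_i=\sum_{e\in I\cap E_j}c_{ie}\bar\alpha_e$. If $i\in G$,
then $c_{ie}=0$ for $e\notin G$, because $I\cap G$ spans $G$. If
$i\notin G$, then $c_{ie}=0$ for $e\in G\cap E_j$, because $G$ is a
separator of $E_\sigma$. In both cases
\[
\alpha_i(x(\epsilon,z))=\epsilon^{-j}z^{1_G(i)}
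\bigl(\bar\alpha_i(x)+O(\epsilon)\bigr),
\]
uniformly for $|z|\le1$. So for small $\epsilon>0$ the map
$z\mapsto x(\epsilon,z)$ is a punctured disc in $M$ on which $\alpha_i$
vanishes to order $1_G(i)$. Its closure in $Y$ therefore meets $D$
transversally at a point of $D_G^\circ$, and its boundary is a meridian
of $D_G$. As $\epsilon\to0$ this boundary converges in $\hM$ to the orbit
of the image of $x$.
\end{proof}

\begin{corollary}\label{half}
The local system $\calL$ has bases of $H^r(M,\calL)$ of the form
\eqref{forms}, for some $a$ and all large $s$, if and only if no
nontrivial nonnegative combination of the vectors $1_F$, with $F$ a
resonant flacet, is a multiple of $1_E$.
\end{corollary}

\begin{proof}
By Gordan's alternative, the condition says that some $a\in\R^E$ with
$a(E)=0$ is negative on all resonant flacets. Such vectors form an open
cone in the hyperplane $a(E)=0$. So we may take $a$ integral and nonzero
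on every flat.
\end{proof}

Xie's vanishing criterion \cite{Xie} is this condition in rank one,
imposed on all resonant dense flats. The hypothesis of
\cite[Theorem 1]{CDO}, that some label belongs to no resonant dense flat,
also implies it.

\section{The resonant case}

We return to scalar weights, and no longer assume that $E$ is connected.
Adding integers to the $\la_i$ does not change the isomorphism class of
$\calL_\la$. So every rank one local system has weights such that
\begin{equation}\label{normal}
\begin{gathered}
\operatorname{Re}\la_i<0\quad(1\le i\le n),\\
\text{the sums $\la(I)$, $I\subseteq\{1,\dots,n\}$, are distinct.}
\end{gathered}
\end{equation}
For instance, subtract $2^ic$ from $\la_i$, with $c$ a large integer.

Given a chain $\sigma=(F_1\subset\dots\subset F_k)$, $k\ge0$, regard the
minor $F_j/F_{j-1}$ as an affine arrangement with the hyperplane $i_j$ at
infinity. Coincident hyperplanes are merged: their weights are added and
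the least label is kept. Condition \eqref{normal} is inherited. For a
$\bnbc$-base $B_j$ of this minor, lift its flag form to $M$ by
\[
\widetilde\Xi(B_j)=\bigwedge_{G\in\xi(B_j)}\ \sum_{i\in G}
\la_i(\om_i-\om_{i_j}).
\]
Here the flats $G$ are viewed as subsets of $E_j$ and taken in decreasing
order, and $\om_0=0$. A minor of rank one has just the empty
$\bnbc$-base, with form $1$.

\begin{definition}
The chain $\sigma$ is {\em active} if $i_1<\dots<i_{k+1}$, and
{\em integral} if $\la(F_j)\in\Z$ for all $j$. For an integral active
chain and $\bnbc$-bases $B_1,\dots,B_{k+1}$ of its minors, put
\[
\Theta(\sigma;B_1,\dots,B_{k+1})=
\bigwedge_{j=2}^{k+1}\alpha_{i_j}^{-\la(E_j)}\om_{i_j}\ \wedge\
\bigwedge_{j=1}^{k+1}\widetilde\Xi(B_j).
\]
\end{definition}

Active chains come from the work of Gioan and Las Vergnas \cite{GL}. The
form $\Theta$ is the product of an element of $A^r$ and a polynomial of
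degree $-\la(E-F_1)=\la(F_1)$. The empty chain gives the forms
$\Xi_\la(B)$.

\begin{theorem}\label{span}
For every rank one local system, with weights normalized by
\eqref{normal}, the forms $\Theta(\sigma;B_1,\dots,B_{k+1})$ span
$H^r(M,\calL_\la)$.
\end{theorem}

\begin{proof}
We use induction on $r$, starting from the trivial case $r=0$. Put
$\mathcal C_m=\DR(\calO_Y(mD''))$ with $\nabla=d+\om_\la$. For large $m$
all residues have negative real part, so $\mathcal C_m$ computes
$H^\cdot(M,\calL_\la)$ by Lemma \ref{deligne}(ii). A form $\Theta$ is a
global section of $\mathcal C_m^r$ if $\la(F_1)\le m$. We show by
induction on $m$ that these sections span $\HH^r(Y,\mathcal C_m)$. For
$m=0$ this is Corollary \ref{aomoto}.

Let $m>0$. By \eqref{normal} at most one flat $F$ at infinity has
$\la(F)=m$. If there is none, then $\mathcal C_{m-1}\to\mathcal C_m$ is a
quasi-isomorphism by Lemma \ref{deligne}(i). Otherwise the same is true
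of $\mathcal C_{m-1}\to\mathcal C_m(-D_F)$, and we have an exact sequence
\[
\HH^r(Y,\mathcal C_{m-1})\longrightarrow\HH^r(Y,\mathcal C_m)
\longrightarrow\HH^r(Y,\mathcal C_m\otimes\calO_{D_F}).
\]
It suffices to show that the forms $\Theta$ with $F_1=F$ span the last
group.

Let $i=\min(E-F)$. Division by $\alpha_i^m$ identifies $\calO_Y(mD'')$
with $\calO_Y(m\pi^*H_i)$, and changes the connection form to
\[
\om_\la+m\om_i=\sum_{l\in F}\la_l\om_l+\sum_{l\notin F}\la_l(\om_l-\om_i).
\]
Write $D_F=Y_1\times Y_2$, where $Y_1$ and $Y_2$ are the models for $F$
and $E/F$, of dimensions $r_1$ and $r_2$ with $r_1+r_2=r-1$. On $D_F$ the
first sum comes from $Y_1$ and the second from $Y_2$. The divisor
$\pi^*H_i$ restricts to the pullback of the divisor $D''$ of $Y_2$.
Splitting off $d\log(\alpha_0/\alpha_i)=-\om_i$ as in Lemma
\ref{sections}, we get
\[
\mathcal C_m\otimes\calO_{D_F}\cong
\bigl(\mathcal C_0(Y_1)\boxtimes\mathcal C_m(Y_2)\bigr)\otimes
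{\textstyle\bigwedge}(\om_i),
\]
with zero differential on the last factor.

The hypercohomology of $\mathcal C_0(Y_1)$ vanishes above degree $r_1$
by Lemma \ref{sections}. In degree $r_1$ it is spanned by the flag forms
of the $\bnbc$-bases $B_1$ of $F$, by Corollary \ref{aomoto}. The residue
of $\mathcal C_m(Y_2)$ along the divisor of a flat $G\supset F$ is
$\la(G-F)$, whether or not $i\in G$, and this has negative real part. So
$\mathcal C_m(Y_2)$ computes the twisted cohomology of the complement for
$E/F$. This vanishes above degree $r_2$. By induction on $r$, it is
spanned in degree $r_2$ by the forms $\Theta'$ of $E/F$. These are
sections of $\mathcal C_m(Y_2)$, as their polynomial factors have degree
less than $m$. By the K\"unneth formula,
$\HH^r(Y,\mathcal C_m\otimes\calO_{D_F})$ is spanned by the products
$\om_i\wedge\Xi_\la(B_1)\wedge\Theta'$.

The integral active chains of $E/F$ correspond to those of $E$ with
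$F_1=F$, and for these $i_2=i$. Moreover
\[
\alpha_i^{-m}\prod_{j\ge2}\alpha_{i_j}^{-\la(E_j)}
=\prod_{j\ge3}(\alpha_{i_j}/\alpha_i)^{-\la(E_j)} .
\]
So, up to sign, the products above are the restrictions to $D_F$ of the
forms $\alpha_i^{-m}\Theta$ with $F_1=F$.
\end{proof}

\begin{remark}
The number of generators is $\sum_\sigma\prod_j\beta(F_j/F_{j-1})$,
summed over integral active chains. By \cite[Theorem 3.5]{GL}, the sum
over all active chains is the value of the Tutte polynomial of $E$ at
$(1,0)$, which is $\dim H^r(M,\C)$. So the generators form a basis when
$\calL_\la$ is trivial. They are not always independent: if $r=1$,
$\la_0\in\Z$ and $\la_1\notin\Z$, there are $n$ of them in a space of
dimension $n-1$.
\end{remark}

\begin{example}
For the arrangement of Example \ref{five}, let $\la_3,\la_4,\la_5$ be
integers and $\la_1,\la_2$ generic, subject to \eqref{normal}. The only
nonempty integral active chain is the single flat $\{0,1,2\}$. So
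$H^2(M,\calL_\la)$ is spanned by the two forms $\Xi_\la(B)$ together with
\[
\alpha_3^{-\la_3-\la_4-\la_5}\,\om_3\wedge\om_2 .
\]
The local system is pulled back from $\C-\{\pm1\}$ by the coordinate $x$,
which is surjective on fundamental groups. Hence $H^1(M,\calL_\la)\ne0$.
As $H^0(M,\calL_\la)=0$ and $\chi(M)=2$, these three forms are a basis.
\end{example}

\end{document}
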